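\documentclass[twocolumn,floats,aps]{revtex4}
\usepackage{times,amsmath,latexsym}

\begin{document}
\title{Stable Granular Packings without Long-Range Order in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Shaking experiments suggest that trapezoids made of five welded balls can form
stable disordered packings in two dimensions, near a density of 0.8. We prove
that infinite packings with exact mechanical stability and no long-range order
exist, both for trapezoids and for two shapes that crystallize readily,
doubles and small triangles. The packings are strictly jammed and have no
rattlers. They have no Bragg peaks, their orientational order parameters all
vanish, and their crystalline regions have bounded width. Their number grows
exponentially with area, and they occur at every density from 0.78 up to, but
not including, that of the triangular lattice. The construction is a random
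polycrystal of nested grains, and stability follows from an explicit set of
contact forces.
\end{abstract}
\maketitle

\section{Introduction}

A collection of hard particles can be rigid without being crystalline. For
spheres in three dimensions this is the usual outcome of pouring or shaking,
and simulations indicate that the resulting packings are strictly jammed: they
resist both collective motions of the particles and deformations of the
container that do not increase its volume \cite{TS}. Two dimensions are
different. Identical disks crystallize easily, and apparently random disk
packings near density 0.83 have failed numerical tests for strict jamming
\cite{Donev}.

Rankenburg and Zieve asked whether particle shape could supply the missing
stability \cite{RZ}. They welded ball bearings into seven shapes and shook each
in a single layer. Most shapes formed large crystals, with an ease that largely
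followed their rotational symmetry. Trapezoids instead stayed at densities of
0.81 to 0.84, with ordered regions about six balls across, and were proposed as
a model of stable two-dimensional randomness. The container held about 2500
balls. An experiment of this kind cannot decide whether an infinite packing can
be exactly stable while losing all long-range order.

Later studies of this question are mainly numerical. Atkinson, Stillinger, and
Torquato found finite jammed packings of identical disks with little order,
near density 0.83 \cite{Atkinson}. Disordered jammed states have been simulated
for mixtures of two sizes of dimers \cite{Schreck} and for rigid trimers
\cite{Griffith}; the trimer study also gives exact jammed packings, which are
periodic. Disordered packings as dense as the crystal have been generated using
disks of many sizes \cite{Bolton}. We know of no proof that identical disks, or
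identical small clusters of them, have strictly jammed infinite packings
without long-range order.

Exact examples of isotropy do exist among tilings. In the pinwheel tiling of
Conway and Radin, an irrational rotation repeated at every scale spreads the
tile orientations uniformly \cite{Radin}, which eliminates the Bragg peaks
\cite{Moody}. A threefold version rests on the same $\sqrt7$ geometry that we
use \cite{Frettloh}. Balls present an extra difficulty, since they leave gaps
wherever two lattices meet and can move into those gaps.

Here we construct stable isotropic packings for three of the shapes of
Ref.~\cite{RZ}. We borrow the repeated rotation from the pinwheel, and join the
grains along the familiar $\Sigma7$ coincidence boundary \cite{Sutton}, whose
shared sites also play a role in rigid polycrystals of sticky disks \cite{FKS}.
The stability proof follows Connelly's method of combining a compressive stress
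with a rigid contact network \cite{Connelly}, and we describe the stress by
Maxwell's lifting construction \cite{Maxwell}. The new steps are to close the
boundaries into loops that carry only compression, to divide the balls into
identical particles, and to obtain a stability estimate that is uniform over an
infinite packing.

\section{Procedure}

The balls have unit diameter, lie in a plane, and have no friction. A double is
two touching balls, a small triangle is three mutually touching balls, and a
trapezoid is a row of three balls with a row of two nested against it. We first
place the balls and afterwards choose the welds. The letters $c$ and $C$ denote
positive constants that do not depend on the size of the region considered.

Label the sites of a triangular lattice by integers $(i,j)$, with position
$(i+j/2,\sqrt3j/2)$, and call the sites with a given $j$ a row. Rotation by
$60^\circ$ sends $(i,j)$ to $(-j,i+j)$. The vector $(3,-1)$ and its rotations
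generate a coarser triangular lattice $\Gamma$, of spacing $\sqrt7$.

Consider a boundary through the origin along $(3,-1)$. We call $r=i+3j$ the
{\em index} of a site. The site's height above the boundary is
$r\sqrt3/(2\sqrt7)$, and each index occurs once per period. The steps $(1,0)$,
$(-1,1)$, and $(0,1)$ raise the index by 1, 2, and 3. On the inner side we put
balls at the sites with $r\geq0$. On the outer side we put balls at the mirror
images of the sites with $r\geq2$, which we mark by primes. The sites of index
zero belong to both lattices, and we call them {\em hinges}.

No balls overlap. If an inner and an outer ball have indices summing to at
least 4, their heights differ by more than 1. If the inner ball is a hinge, the
two lie on a common lattice. The only other case has indices 1 and 2, with
minimum separation $\sqrt{13/7}$.

Each period contains one {\em hole}, the convex polygon through
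$$(0,0),\ (1,0),\ (2,0),\ (3,-1),\ (2,0)',\ (1,1)',\ (0,1)'.$$
The balls $(1,0)$ and $(2,0)'$ sit in the middle of straight stretches of its
perimeter, and we call them {\em loose}. Whenever we discuss a single period of
a boundary, we translate and rotate the coordinates to put it in this standard
position.

We close the boundary into a hexagon whose sides, counterclockwise from the
origin, are
\begin{equation}
(3,-1),\quad p(1,2),\quad p(-2,3),
\label{e:hex}
\end{equation}
followed by their negatives. Here $p$ is a large even integer. The hexagon has
two short sides, at its bottom and top {\em tips}. Each side has its own index,
increasing inward. For the lower left and lower right sides these are $3i+2j$
and $j-2i+7$.

To make an {\em island}, we draw the hexagon in a lattice and reflect the
coordinate system in the perpendicular bisector of the short sides. The
reflected coordinates define the lattice inside. This reflection preserves both
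$\Gamma$ and the hexagon, so Eq.~(\ref{e:hex}) also describes the outline in
the island's own coordinates. It differs from reflection in any side by a
rotation that preserves $\Gamma$, and hence the original lattice. The two
lattices are therefore mirror images across all six sides.

The island keeps its sites in the closed hexagon. The surrounding lattice keeps
the sites that lie at least two index units beyond some side. At a corner the
two holes leave an angle of $60^\circ$ inside and $120^\circ$ outside, filled
by one and two triangles of touching balls. Thus holes and lattice triangles
together tile the plane.

Islands may contain further islands. A {\em grain} is what remains of an island
after those inside it are removed. In each grain we pair the rows $(1,2)$,
$(3,4)$, and so on into {\em strips}. A new hexagon may be translated to put
its origin at any site in the lower row of a strip. It may also be reflected in
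a line perpendicular to the rows, so it has two possible handednesses. We keep
all outlines at least a distance $D$ apart and take $p\geq D$, where $D$ is a
large constant fixed below.

Now choose $\epsilon>0$ and lengths $D\ll p_0\ll s_0\ll p_1\ll s_1\ll\cdots$
with
\begin{equation}
\eta_n=\frac D{p_n}+\frac{p_n}{s_n}+\frac{s_n}{p_{n+1}}\leq\epsilon\,2^{-n}.
\label{e:scales}
\end{equation}
An island of level $n$ has $p=p_n$. The hexagon is centrally symmetric, so its
translates tile the plane. Spreading this tiling slightly and rounding to
allowed positions gives an array of level $n$ islands in a square of side
$s_n$. The array has gaps of at least $D$, between islands and at the square's
edge, and leaves a fraction $O(\eta_n)$ uncovered. We use arrays with equal
numbers of islands for the two handednesses.

A level 0 island contains no others. In a level $n$ island we take
$n'=n-1,\ldots,0$ in turn and lay down a square grid of spacing $s_{n'}$. We
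keep the squares that lie in the remaining grain, at least $s_{n'}$ from every
outline drawn at earlier stages. Each receives an array of level $n'$ islands,
with handedness set by a fair coin. The contents of different islands are
generated independently. To fill the plane, we identify a level $n$ island with
one near the center of a level $n+1$ island, for every $n$, and fix the coins
for the squares containing this one chain of islands.

It remains to weld the balls of each grain into particles. For triangles and
trapezoids, let $b=3$ or 5 be the number of balls per particle. The sites of a
strip form a zigzag, and any $b$ consecutive sites make one particle. The
outlines cut the strips into {\em segments}, and we must check that the two
rows of a segment end at adjacent sites.

In the coordinates of Eq.~(\ref{e:hex}), row $j$ inside the hexagon ends at
\begin{equation}
i=-\lfloor2j/3\rfloor\quad\mbox{and}\quad i=\lfloor(j+7)/2\rfloor
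\label{e:ends}
\end{equation}
on the two lower long sides. The nearest outer sites have
$i=-\lceil(2j+2)/3\rceil$ and $i=\lceil(j+9)/2\rceil$. These formulas hold up
to and including the rows of the next corners. On the left, the ends of any two
consecutive rows are adjacent. On the right they are adjacent for the pairs
$(1,2),(3,4),\ldots$ inside and $(0,1),(2,3),\ldots$ outside, which are the
pairings we chose. A half turn about the center sends $j$ to $5p-1-j$. Since
$p$ is even this preserves both pairings, and so handles the upper sides.

\begin{figure}[tb]
\begin{verbatim}
 j=6   g g h h h k k k m m m
 j=5    g g h h . k k f m m
 j=4     g d d e e e f f
 j=3    c c d d e e f f
 j=2     c c d b b b
 j=1      c a a b b
 j=0     * a a a
 j=-1         *

 j=4     f g g h h k m m
 j=3    f f g e h k k m
 j=2     c c e e d d
 j=1      c a b b d
 j=0     * a a b
 j=-1         *
\end{verbatim}
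\caption{The bottom tip of an island divided into trapezoids (top) and
triangles (bottom). Balls with the same letter are welded together. The stars
are the hinges $(0,0)$ and $(3,-1)$, and the dot is a vacancy at $(1,5)$.}
\label{f:tip}
\end{figure}

The tips need separate treatment. We describe the bottom one, and obtain the
top by the half turn. The two hinges at the ends of the short side go to the
outer grain, and all other hinges to the inner grain. Figure \ref{f:tip} gives
the welds inside. Outside, in the coordinates of the surrounding grain, we weld
$$(0,0),\ (0,-1),\ (1,-1),\ (1,-2),\ (2,-2)$$
into a trapezoid. For triangles we instead weld $(0,0)$, $(-1,0)$, $(0,-1)$ and
$(1,-1)$, $(1,-2)$, $(2,-2)$. The site $(2,-1)$ is empty, so in either case
what remains consists of ordinary zigzag segments.

A segment whose length is not a multiple of $b$ needs at most four vacancies,
each placed between two consecutive particles. By Eq.~(\ref{e:ends}), the
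segments inside a tip, starting with rows $(5,6)$, have lengths
$$21,\ 25,\ 30,\ 35,\ 39,\ 44,\ 49,\ldots$$
Number their sites from the left. For segments shorter than a constant
$\ell_0$, and not already treated in Figure \ref{f:tip}, we put the first
vacancy at position 10 or 13 for triangles and 11 or 16 for trapezoids,
whichever is in the odd row. Any others follow at intervals of $b+1$, so they
are in the same row. At least ten sites then follow the last vacancy. The one
exception is the trapezoid segment of length 39, where we use positions 6, 12,
18, and 24. Each of these vacancies has $j\geq5$ and all its indices at least
8.

We take $D\gg\ell_0$, so that all other segments are longer than $\ell_0$. We
treat them one at a time, by a fixed rule in the grain's own coordinates, and
keep each new vacancy at least 10 diameters from the outlines and from earlier
vacancies. Rows cross outlines at angles above $19^\circ$, and each nearby
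segment has at most four vacancies. The number of positions forbidden in a
stretch of length $\ell_0$ is therefore bounded independently of $\ell_0$, and
there is room once $\ell_0$ is large.

For doubles all hinges go to the inner grain. In each period we weld $(2,0)$ to
$(3,-1)$, $(2,0)'$ to $(3,0)'$, and $(1,0)$ to $(0,1)$. In the first period of
a side, $(0,1)$ is already used as the $(2,0)$ of the preceding period, so
there we weld $(1,0)$ to $(1,1)$. The remaining balls of a grain form a
connected set. The remaining neighbors of each one form a single arc, since
along a side these balls fill the half plane $r\geq4$, and at the corners the
only changes are the loss of $(1,1)$ and the gain of $(0,1)'$. If their number
is odd we delete one ball far from the outlines, which preserves both
properties. Gordon, Orlovich, and Werner proved that a finite connected set of
triangular lattice sites, in which the neighbors of each site form a connected
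set, has a Hamiltonian cycle unless it is the 13-site Star of David \cite{GOW}.
Alternate edges of the cycle complete the welds.

Finally, we adjust the density by making each level 0 island {\em porous},
independently with probability $w$. Its core is the part at least $D$ from the
outline. For triangles and trapezoids we put a vacancy after every particle as
a strip crosses the core, always in the odd row. The remainders are then
corrected as before, in the margin. For doubles we empty the sites of $\Gamma$
in the core before fixing the parity. No ball touches two of these sites, so
the Hamiltonian cycle still exists. The core loses a fraction $1/4$, $1/6$, or
$1/7$ of its balls, up to edge effects.

In all cases the vacancies have two properties that we need later.

(V1) No two are adjacent, and two in consecutive rows are at least $\sqrt7$
apart.

(V2) They form groups of bounded diameter, at least 10 apart. A group is a
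single vacancy, the vacancies of one tip, or those of one core.

\section{Results}

Let $N_L$ be the number of balls centered in the $L\times L$ square about the
origin. For a ball at ${\bf x}$, let $\theta$ be the direction of a mirror axis
of its particle: along the bond for a double, toward a vertex for a triangle,
and toward the short row for a trapezoid. We measure order by
\begin{equation}
F_L(m,{\bf k})=\frac1{N_L}\sum e^{i(m\theta+{\bf k}\cdot{\bf x})},
\end{equation}
where $m$ is any multiple of the order of the particle's rotational symmetry.
A Bragg peak of the individual balls is a nonzero limit at $m=0$ and
${\bf k}\neq0$. The values at ${\bf k}=0$ are the orientational order
parameters, and $|F_L(6,0)|$ measures hexatic order of the balls' lattices.

To discuss stability, we cut each hole, and the hexagon around each vacancy,
into nondegenerate triangles by diagonals, in a fixed way. This triangulates
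the plane with vertices at the ball centers. A {\em small rearrangement} moves
each particle rigidly, creates no overlaps, preserves the orientation of every
triangle, and changes the length of each edge $e$ by an amount $\Delta_e$ with
$|\Delta_e|\leq\delta$. Infinitely many particles may move, and their
displacements need not be bounded.

\smallskip
{\bf Theorem.} {\em Take doubles, small triangles, or trapezoids, and any
density $\phi$ with $0.78\leq\phi<\pi/\sqrt{12}$. The parameters above can be
chosen so that, with probability one, the packing has density $\phi$ and the
following properties.

(a) It has no long-range order: $F_L(m,{\bf k})\to0$ as $L\to\infty$, for all
$(m,{\bf k})\neq(0,0)$.

(b) Every grain is finite, and no disk of radius $4s_0$ has all its balls on
one triangular lattice of unit spacing.

(c) It is strictly jammed. There are constants $\delta,c,C,R>0$ such that,
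under any small rearrangement, the area of any finite union $\Omega$ of
triangles changes by
\begin{equation}
\Delta A\geq c\sum_{e\subset\Omega}|\Delta_e|
-C\sum_{e\ {\rm near}\ \partial\Omega}|\Delta_e|,
\label{e:jam}
\end{equation}
where ``near'' means within distance $R$.

Moreover, the construction yields at least $e^{cL^2}$ distinct arrangements of
the balls in a large $L\times L$ square.}
\smallskip

Equation (\ref{e:jam}) is the form of strict jamming we use for an infinite
packing. If only finitely many particles move, take $\Omega$ large enough to
enclose them with room to spare. Both $\Delta A$ and the last sum vanish, so
every $\Delta_e$ is zero and nothing has moved. In particular there are no
rattlers. The same $\delta$ serves for groups of any size, which is uniform
stability in the sense of Ref.~\cite{BBC}. If all particles move, as they do
under a shear, the last sum is $O(L)$ for a region of size $L$. The mean area
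per ball then increases by at least a constant times the mean of $|\Delta_e|$.

The next section proves the statements about order, density, and counting. The
one after it proves (c).

\section{Large-scale order}

We first show that islands of any one level $K$ nearly fill a large square.
Islands of the same level $n$ are disjoint, so their outlines have length at
most $C(L^2/p_n+L)$ in a square of side $L$. An outline of level $n$ lies at
least $s_n$ from all outlines of higher level, so at most one level with
$p_n>L$ meets the square. The outlines above level $K$ therefore have total
length at most $C(L^2/p_{K+1}+L)$ there. A point farther than $3s_K$ from all
of them lies in a grid square that was filled with level $K$ islands. These
islands thus cover all but a fraction $O(\eta_K)$ of the square as
$L\to\infty$.

Taking $K=0$ shows that every point is within $3s_0$ of an outline. This proves
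(b), since the two lattices at an outline have different orientations and every
grain lies inside a hexagon. It also shows that a large square contains at
least $cL^2$ filled grid squares of side $s_0$. Each coin assigned to one of
them changes the positions of the balls, which proves the count.

Next we follow the orientations. The {\em frame} of an island is the orthogonal
matrix relating its coordinates to those of the plane. Let $\sigma$ be
reflection in a line perpendicular to the rows. The two handednesses multiply
the parent's frame on the right by $\sigma R_\alpha$ and $R_\alpha$, where
$R_\alpha$ is rotation through
\begin{equation}
\alpha=2\arctan(\sqrt3/5)=\arccos(11/14)\approx38.2^\circ.
\end{equation}
This is an irrational multiple of $\pi$, because $2\cos\alpha=11/7$ is not an
algebraic integer. Since $\sigma R_\alpha=R_{-\alpha}\sigma$, a product of $t$
independent steps is a rotation through $\alpha(\xi_1+\cdots+\xi_t)$, followed
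on the right by $\sigma$ if $\xi_t=-1$. The $\xi$'s are independent fair signs.
Given $\xi_t$, the $m$th Fourier coefficient of the angle has modulus
$|\cos m\alpha|^{t-1}$, which tends to zero for $m\neq0$. The product therefore
tends to the uniform distribution on rotations and reflections.

Fix $J<K$. Call a level $J$ island a direct descendant of a level $K$ island if
the two are linked by islands of every intermediate level. By
Eq.~(\ref{e:scales}), the direct descendants cover all but a fraction
$O(2^{-J})$ of their ancestor. Their number is not random, and the relative
frame of each is a product of $K-J$ independent steps.

Let $h$ be a bounded function of the contents and frame of a level $J$ island,
continuous in the frame. Write $\bar h$ for its mean over the random contents
and a uniformly distributed frame. For large $K$, the expected average of $h$
over the direct descendants of one level $K$ island is as close as we like to
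$\bar h$, whatever that island's frame.

Given the positions of all islands at level $K$ and above, the contents of the
level $K$ islands are independent. We may ignore the one whose coins were
fixed. Hoeffding's inequality then bounds the probability of any fixed
deviation in the average over an $L\times L$ square by $Ce^{-cL^2}$. By the
Borel--Cantelli lemma, with probability one,
\begin{equation}
\limsup_{L\to\infty}\left|\frac{A_J}{L^2}\sum h-\bar h\right|
\leq C\,2^{-J}\max|h|
\label{e:avg}
\end{equation}
for sufficiently large $K$. Here $A_J$ is the area of a level $J$ island, $C$
is independent of $J$, and the sum runs over the direct descendants of the
level $K$ islands in the square. The balls outside these descendants are a
fraction $O(2^{-J})$ of the total.

We apply Eq.~(\ref{e:avg}) three times. First let $h$ count the balls in an
island. Since $J$ is arbitrary, the density exists and is not random. The same
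holds for the number of level 0 islands per unit area.

Second, let $S$ be the sum of $e^{i(m\theta+{\bf k}\cdot{\bf x})}$ over the
balls of an island. For ${\bf k}=0$ and $m\neq0$, rotating the frame multiplies
$S$ by a phase that averages to zero. Taking $h=S$ gives
$\limsup|F_L|\leq C2^{-J}$ for every $J$, so the limit is zero.

Third, for ${\bf k}\neq0$ take $h=|S|$, which does not depend on the island's
position. Averaging over rotations gives
\begin{equation}
\langle|S|^2\rangle\leq\sum_{{\bf x},{\bf y}}
\bigl|J_0(|{\bf k}|\,|{\bf x}-{\bf y}|)\bigr|
\leq C_{\bf k}\,A_J^2\,p_J^{-1/2},
\end{equation}
where $J_0$ is the Bessel function and we have used $|J_0(x)|\leq Cx^{-1/2}$.
Hence $\bar h/A_J\to0$ as $J\to\infty$, and again $F_L\to0$. For fixed $J$, $h$
is uniformly Lipschitz in ${\bf k}$. A countable dense set of wave vectors
therefore suffices, and (a) holds for all ${\bf k}$ simultaneously.

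Making an island porous changes nothing outside it, so the density is an affine
function of $w$. Level 0 islands cover all but a fraction $O(\epsilon)$ of the
plane. At $w=0$ they lose only $O(p_0)$ balls each, and the density is
$\pi/\sqrt{12}-O(\epsilon)$. At $w=1$ it is at most
$\frac67\pi/\sqrt{12}+O(\epsilon)$, and $\frac67\pi/\sqrt{12}<0.778$. For small
$\epsilon$, some value of $w$ gives the desired $\phi$.

\section{Local stability}

We specify the contact forces through a number $\psi$ at each ball. Take two
touching balls $u$ and $v$, and let $x$ and $y$ be the two lattice sites
adjacent to both. The force between $u$ and $v$ is
\begin{equation}
f=6+\psi_x+\psi_y-\psi_u-\psi_v.
\label{e:force}
\end{equation}
Where $\psi=0$ this is a uniform pressure. We call a contact {\em loaded} if
$f>0$.

On the vertices of every hole we require
\begin{equation}
\psi({\bf x})=6\left(\tfrac74-|{\bf x}-{\bf m}|^2\right),
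\label{e:hole}
\end{equation}
with ${\bf m}$ midway between the two hinges. This gives 0 at the hinges, 9 at
$(1,0)$, 6 at $(2,0)$ and $(2,0)'$, 0 at $(1,1)'$, and $-3$ at $(0,1)'$. For a
contact bordering a hole, the site on the hole's side in Eq.~(\ref{e:force}) is
empty, and we evaluate Eq.~(\ref{e:hole}) there. The result is 6 for the
contact from $(0,0)$ to $(1,0)$, and 9 for the other six contacts.

\begin{table}[tb]
\caption{Values of $\psi$ and the contact forces inside a straight side. The
last three rows give the force between the ball of index $r$ and its neighbor
of the stated index. For $r\geq7$ all three forces are 6.}
\label{t:side}
\renewcommand{\tabcolsep}{0.5pc}
\begin{tabular}{l|ccccccc}
\hline
$r$ & 0 & 1 & 2 & 3 & 4 & 5 & 6\\
$\psi$ & 0 & 9 & 6 & $-1$ & 2 & 0 & 0\\
\hline
$r+1$ & 2 & 2 & 1 & 14 & 10 & 5 & 8\\
$r+2$ & 8 & 0 & 7 & 13 & 3 & 8 & 6\\
$r+3$ & 22 & 0 & 1 & 9 & 4 & 6 & 6\\
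\hline
\end{tabular}
\end{table}

\begin{table}[tb]
\caption{Exceptional sites inside the corners, with the forces toward their
neighbors. The directions are $(1,0)$, $(0,1)$, $(-1,1)$, $(-1,0)$, $(0,-1)$,
$(1,-1)$, in that order. The origin is the corner, and the following side runs
along $(3,-1)$. A corner between two long sides uses the first and second
blocks. A tip uses the first and third.}
\label{t:corner}
\renewcommand{\tabcolsep}{0.5pc}
\begin{tabular}{l|c|cccccc}
\hline
Site & $\psi$ & \multicolumn{6}{c}{Forces}\\
\hline
$(0,0)$ & 0 & 9 & 18 & -- & -- & -- & --\\
$(1,0)$ & 9 & 9 & 0 & 0 & 9 & -- & --\\
$(0,1)$ & 6 & 2 & 16 & 2 & -- & 18 & 0\\
\hline
$(1,1)$ & 9 & 1 & 1 & 1 & 2 & 0 & 2\\
$(2,1)$ & 2 & 3 & 4 & 13 & 1 & 6 & 11\\
\hline
$(3,-1)$ & 0 & -- & 9 & 18 & -- & -- & --\\
$(2,0)$ & 6 & 0 & 9 & 9 & 9 & -- & 18\\
$(3,0)$ & 9 & -- & 9 & 0 & 0 & 9 & --\\
$(1,1)$ & 9 & 1 & 1 & 8 & 2 & 0 & 9\\
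$(2,1)$ & 9 & 2 & 8 & 1 & 1 & 9 & 0\\
$(1,2)$ & 7 & 6 & 1 & 1 & 6 & 1 & 1\\
$(2,2)$ & 2 & 11 & 3 & 11 & 6 & 8 & 6\\
\hline
\end{tabular}
\end{table}

Inside a hexagon, $\psi$ is given by Table \ref{t:side} for sites with some
index at most 4, and is zero otherwise. The only exceptions are the corner
sites in Table \ref{t:corner}. Both tables also list the forces that result
from Eq.~(\ref{e:force}). Consider a contact near a corner that involves no
exceptional site. If both ends have $\psi=0$, then $f\geq4$. Otherwise its ends
have the values belonging to one straight side, while $\psi_x$ and $\psi_y$ are
at least their values for that side, so $f$ is at least the entry in Table
\ref{t:side}.

Outside a hexagon we set $\psi=6$ at $(2,0)'$ and $\psi=-3$ at $(0,1)'$,
$(3,0)'$, and $(2,1)'$ in every period, with $\psi=0$ elsewhere. The loose ball
then has force 6 along each of its two collinear contacts and zero on the other
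two. Every other contact has $\psi_u,\psi_v\leq0$ and
$\psi_x,\psi_y\geq-3$. It is loaded unless $x$ and $y$, which are $\sqrt3$
apart, both have $\psi=-3$.

This never happens. Along a side such sites have index 3 or 5, whereas a step
of length $\sqrt3$ changes the index by 1, 4, or 5. At a corner the preceding
period contributes $(-1,1)'$, $(-2,1)'$, and $(-2,-1)'$. None of these is
$\sqrt3$ from another, or from $(0,1)'$, $(3,0)'$, or $(2,1)'$.

The vacancies were placed so that $\psi=0$ on their six neighbors. We use the
value 6 at the empty site, which only increases the forces around it. In
summary, every $f$ is a nonnegative integer, and all contacts are loaded except
for the two behind each loose ball.

The loaded contacts and the welds make the packing rigid. To see this, give the
balls velocities that preserve, to first order, the lengths of all welds and
loaded contacts near some edge. We show that this edge also keeps its length,
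using only a neighborhood of bounded radius.

A lattice triangle with no loose ball has three loaded sides, and two such
triangles that share a side move as one body. Away from vacancies, these
triangles link all nearby balls of a grain, other than loose balls and hinges.
By (V2), each group of vacancies is surrounded by a ring of such triangles of
bounded size. At a tip, the ring runs along the sides through the sites of
index 2 to 7. Inside the ring we take the rows from bottom to top, and each row
from left to right. By (V1), at most one of a ball's left, lower left, and
lower right neighbors is missing. The ball therefore has two nonparallel loaded
contacts to balls already moving with the ring, and moves with it too.

Each hinge is tied to each of its two grains along two nonparallel directions.
A tie is either one loaded contact or a straight chain of two through a loose
ball, and such a chain preserves its end-to-end distance to first order. The
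hinges thus move with both grains. Two neighboring hinges then force the two
grains to share the same rigid motion.

Only the loose balls remain. No two of them touch, so each triangle or
trapezoid has at least two balls that are not loose, and these fix the whole
particle. In a double, we chose the weld at a loose ball not to be parallel to
its loaded contacts. This completes the rigidity argument.

It follows that, to first order, each $\Delta_e$ is a linear combination of the
changes in nearby welds and loaded contacts. Only finitely many local
arrangements occur, so the coefficients are uniformly bounded. A small
rearrangement displaces a bounded patch by at most $C\max|\Delta_e|$, after a
rigid motion is removed, so the error is quadratic in the nearby $\Delta$'s.
Welds do not change length, and contacts cannot shorten. Hence
\begin{equation}
|\Delta_e|\leq C\sum_{e'\ {\rm loaded}}\Delta_{e'}
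+C\delta\sum_{e'}|\Delta_{e'}|,
\label{e:rigid}
\end{equation}
with both sums over edges within a fixed distance $R$ of $e$.

We now relate the forces to the area. For a triangle with area $A$ and angles
$\gamma_u,\gamma_v,\gamma_x$, define
\begin{equation}
G=12A+\psi_u\gamma_u+\psi_v\gamma_v+\psi_x\gamma_x,
\end{equation}
regarded as a function of the three side lengths. In Cartesian coordinates, put
$u$ and $v$ at $(\mp\ell/2,0)$ and $x$ at $(s,h)$. Differentiating with the
other two sides fixed gives
\begin{align}
\frac{\partial A}{\partial\ell}&=\frac{s^2+h^2-\ell^2/4}{2h},&
\frac{\partial\gamma_x}{\partial\ell}&=\frac1h,\nonumber\\
\frac{\partial\gamma_u}{\partial\ell}&=-\frac{\ell/2-s}{\ell h},&
\frac{\partial\gamma_v}{\partial\ell}&=-\frac{\ell/2+s}{\ell h}.
\end{align}
Thus $\partial G/\partial\ell$ is the inward slope, normal to the side, of the
plane that interpolates $z=6|{\bf x}|^2+\psi$ at the three vertices.

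Adding the derivatives for the two triangles at an edge gives the jump in slope
across it, which does not depend on the choice of origin. By
Eq.~(\ref{e:hole}) the values of $z$ around a hole are coplanar, and the same
is true around a vacancy. The jump therefore vanishes across every diagonal.
Across a contact it equals $2f/\sqrt3$. The values we assigned to empty sites
are exactly those that extend these planes.

Sum the change in $G$ over the triangles of $\Omega$. For small $\delta$ the
angles at each ball still add to $2\pi$, so the $\psi$ terms cancel except at
the boundary. Taylor's theorem gives
\begin{equation}
12\,\Delta A\geq\frac2{\sqrt3}\sum f_e\Delta_e
-C\delta\sum|\Delta_e|
-C\sum_{{\rm near}\ \partial\Omega}|\Delta_e|,
\end{equation}
where the first two sums run over the edges of $\Omega$. Every term in the
first sum is nonnegative, and $f_e\geq1$ on loaded contacts. Summing
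Eq.~(\ref{e:rigid}) over $\Omega$ shows that this sum is at least
$(c-C\delta)\sum|\Delta_e|$, up to another boundary term. Choosing $\delta$
small proves Eq.~(\ref{e:jam}) and completes the proof of the theorem.

\section{Rotational symmetry}

Trapezoids, doubles, and small triangles have rotational symmetries of order
one, two, and three. In the experiments of Ref.~\cite{RZ}, doubles ordered best
of all the welded shapes, triangles formed large domains, and trapezoids
ordered worst. Yet the theorem holds for all three, with the same grain
boundaries and the same forces. The observed ranking therefore cannot be
explained by doubles or triangles lacking stable packings without long-range
order. This agrees with the interpretation in that work, which traces the
effect of symmetry to the way domains grow.

The proof also shows what the welds contribute. The forces are compressive
everywhere, so no weld has to carry tension. The welds serve only to keep the
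loose balls from buckling into the holes. If they are cut, each loose ball can
move freely and the packing is no longer jammed. One suitably placed weld per
loose ball restores stability.

\section{Conclusions and further work}

We have proved that identical welded shapes in two dimensions can be strictly
jammed with no positional or orientational long-range order. This establishes,
for an infinite system, the coexistence of stability and disorder that the
trapezoid experiments suggested, and extends it to doubles and triangles. Such
packings are exponentially numerous. They exist at the experimental densities
and arbitrarily close to the crystal density, so for these shapes no density
short of close packing forces long-range order in a jammed state.

Our packings differ from the experimental ones at short distances. They are
polycrystals whose ordered regions, though of bounded width, are much wider
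than six balls, and at densities near 0.8 most of their empty space comes from
vacancies. We have not tried to optimize the constants. The theorem also
concerns small rearrangements only, and does not say which states a shaking
procedure reaches.

Two questions seem natural. One is how narrow the grains can be made, since
boundaries that meet at junctions might give domains as small as those
observed. The other is whether the welds can be removed altogether. That would
require a closed grain boundary in which every ball is braced by contacts
alone, and we do not know one.

\end{document}
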